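\documentclass[a4paper,10pt,notitlepage]{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ind}{\mathbf{1}}

\title{A priori routing: the asymptotic price of a fixed tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the probabilistic travelling salesman problem for $n$ independent random customers in $\R^d$, $d\ge2$, each of whom
needs a visit with probability $p$. Bertsimas, Jaillet and Odoni conjectured that, in the plane, the best tour fixed in advance
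is asymptotically as good as a tour recomputed for the customers who need a visit. We disprove this for every $p<1$ and in every
dimension by a \emph{gap estimate}: the relative loss is of exact order $1-p$. We also identify the \emph{sparse limit}
$p\downarrow0$ with the performance of the best sorting heuristic. In the plane its constant is at least $8/(3\pi)=0.848\ldots$,
while the constant for recomputed tours is numerically $0.712$. The limiting loss is the same for all compactly supported
distributions that are not singular, and $p$ may depend on $n$ as long as $np\to\infty$.
\end{abstract}

\section{Introduction}\label{sec_intro}

A priori optimization deals with combinatorial problems that have to be solved many times on random parts of one large instance.
One computes a single solution for the large instance and adapts it by a simple rule. This saves computation, and it is often the
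only practical option, for instance when parcels are sorted into a fixed delivery order (see e.g.\ \cite{BJO90}).

The basic example is the \emph{probabilistic travelling salesman problem} of Jaillet \cite{Jai85,Jai88}. A cyclic order of all
customers, the \emph{a priori tour}, is chosen first. Then each customer becomes active with probability $p$, and the salesman
follows the order and skips the inactive ones. The natural benchmark is \emph{reoptimization}, where a shortest tour is computed
once the active customers are known. For special instances, such as points in convex position, one order is optimal for all
subsets \cite{DRW98}. In any metric space the two strategies differ at most by a constant factor, see \cite{ST08,BNPV23}.

Our subject is the size of this factor for random customers. By the theorem of Beardwood, Halton and Hammersley \cite{BHH59},
reoptimization for $n$ uniform points in the unit square costs asymptotically $\beta\sqrt{np}$, where $\beta$ is the travelling
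salesman constant. Jaillet \cite{Jai85,Jai93} proved that the best a priori tour costs asymptotically $\gamma(p)\sqrt{np}$ for a
constant $\gamma(p)$ with
\begin{equation}\label{eq_jaillet}
\beta\le\gamma(p)\le\min\{\beta p^{-1/2},\,0.93\}.
\end{equation}
Bertsimas, Jaillet and Odoni \cite{BJO90} conjectured that the two strategies have the same asymptotic performance, that is,
$\gamma(p)=\beta$; see also \cite{BH93}. Simulations by Bowler, Fink and Ball \cite{BFB03} later pointed to a strict inequality.
To our knowledge, however, the lower bound in \eqref{eq_jaillet} has not been improved for any $p$. One obstacle is that $\beta$
itself is unknown. Its numerical value is about $0.712$ \cite{CBBMP97}, but the rigorous upper and lower bounds are far apart
(see \cite{Ste15}).

We show that the conjecture fails for every $p<1$, in the plane and in all higher dimensions, and we determine the order of
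$\gamma(p)-\beta$. The proof uses a configuration of $21$ points that no fixed order can serve optimally. The idea of separating
two limit constants by rare local configurations, and of using nested copies to control how a tour enters them, is due to Frieze
and Pegden \cite{FP17}.

A gap obtained in this way is tiny. For small $p$ we give a second, independent argument, which yields a lower bound close to the
value seen in simulations. We transport Lebesgue measure to the empirical measure of the customers. This turns an a priori tour
into an ordering of the whole cube, and the cost of any such ordering can be bounded by a rearrangement inequality.

The rest of Section~\ref{sec_intro} contains the notation, the results and some elementary estimates. In Section~\ref{sec_uni} we
treat the uniform distribution, with error bounds that do not depend on $p$. The gap estimate, Theorem~\ref{thm_gap}, is proved in
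Section~\ref{sec_gap}, and the sparse limit, Theorem~\ref{thm_sparse}, in Section~\ref{sec_sparse}. Section~\ref{sec_general}
extends the asymptotics to general distributions, which gives Theorem~\ref{thm_general}.

\subsection{Notation}

Throughout, $d\ge2$ and
$$
\alpha:=1-\frac1d,\qquad \kappa:=\frac1{8d}.
$$
We write $|\cdot|$ for the Euclidean norm and for cardinality, $B$ for the cube $[0,1)^d$, and $\lambda$ for Lebesgue measure on
$B$. The letters $c$ and $C$ denote positive finite constants that depend only on $d$ and may change from line to line.

Think of a courier whose customers form a finite family $X=(x_1,\dots,x_n)$ of points of $\R^d$. Customers at the same position
count as distinct. A \emph{tour} $\tau$ is a cyclic order of $X$. If the customers in $A\subset X$ place an order, the courier
travels along the closed polygon that visits $A$ in the order $\tau$. We denote its length by $\ell(\tau,A)$. It is zero if
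$|A|\le1$.

\begin{Definition}[A priori and reoptimized cost]
Let $p\in(0,1]$, and let the \emph{active set} $A$ contain each customer of $X$ independently with probability $p$. We set
$$
c_p(\tau):=\E[\ell(\tau,A)],\qquad L_p(X):=\min_\tau c_p(\tau),\qquad R_p(X):=\E\bigl[\min_\tau\ell(\tau,A)\bigr].
$$
The expectations are taken over $A$ only.
\end{Definition}

Thus $L_1(X)$ is the length of a shortest tour through $X$, and $R_p(X)=\E[L_1(A)]\le L_p(X)$. For independent
$\lambda$-distributed points $X_1,X_2,\dots$ we put
$$
\gamma(p):=\lim_{n\to\infty}\frac{\E[L_p(X_1,\dots,X_n)]}{(np)^\alpha}\quad(0<p\le1),\qquad
\gamma(0):=\lim_{p\downarrow0}\gamma(p),\qquad \beta:=\gamma(1).
$$
We verify in Section~\ref{sec_uni} that these limits exist and that $\gamma$ is continuous and nonincreasing on $[0,1]$. The number
$\beta>0$ is the travelling salesman constant in dimension $d$. The conjecture of Bertsimas, Jaillet and Odoni states that $\gamma$
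is constant for $d=2$.

We also consider a courier who has no list of customers at all, and who assigns each order a place in the tour according to its
position only.

\begin{Definition}[Ranking rule]
A \emph{ranking rule} is a probability measure $\xi$ on $B\times[0,1)$ whose two marginals are uniform. For $t>0$ consider a Poisson
process with intensity $t\xi$. Its points are pairs of a position and a \emph{rank}, and we form the closed polygon that visits the
positions in the order of their ranks. We denote by $\vphi_0(t)$ the infimum over $\xi$ of the expected length of this polygon.
\end{Definition}

Sorting by any Borel function of the position, with ties broken at random, is a ranking rule. Examples are the strip method of
\cite{BHH59} and the space-filling curve heuristics of \cite{PB89}. Note that the rule may depend on $t$.

\subsection{Main results}

Our first result is the \emph{gap estimate}.

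\begin{Theorem}\label{thm_gap}
There are constants $c,C\in(0,\infty)$, depending only on $d$, such that
$$
c\,(1-p)\le\gamma(p)-\beta\le C\,(1-p)\qquad\text{for all }p\in[0,1].
$$
In particular, $\gamma(p)>\beta$ for every $p<1$.
\end{Theorem}

\begin{Remark}
\begin{itemize}
\item The assumption $d\ge2$ is necessary. On the line, the order from left to right is optimal for every active set.
\item The constant $c$ is explicit, see \eqref{eq_gap}, but far too small to be of numerical interest.
\end{itemize}
\end{Remark}

The next theorem describes the \emph{sparse limit}. Let $\sigma_d$ be the mean distance between two independent uniform points in a
ball of volume one in $\R^d$.

\begin{Theorem}\label{thm_sparse}
\begin{itemize}
\item[(i)] One has $\lim_{t\to\infty}t^{-\alpha}\vphi_0(t)=\gamma(0)$. Further, for $p\in(0,1]$,
$$
0\le\gamma(0)-\gamma(p)\le
\begin{cases}
C\sqrt{p\log(e/p)}&\text{if }d=2,\\
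C\,p^{1/d}&\text{if }d\ge3.
\end{cases}
$$
\item[(ii)] One has $\gamma(0)\ge\frac12\,\sigma_d\,\Gamma(3+\frac1d)$. For $d=2$ this reads
$$
\gamma(0)\ge\frac8{3\pi}=0.8488\ldots
$$
\end{itemize}
\end{Theorem}

Finally, the function $\gamma$ governs all compactly supported distributions, and all regimes in which the expected number of active
customers diverges.

\begin{Theorem}\label{thm_general}
Let $X_1,X_2,\dots$ be independent with a compactly supported law $\mu$ on $\R^d$, and let $f$ be the density of the absolutely
continuous part of $\mu$. Let $p_n\in(0,1]$ satisfy $p_n\to p\in[0,1]$ and $np_n\to\infty$. Then, almost surely,
$$
\lim_{n\to\infty}\frac{L_{p_n}(X_1,\dots,X_n)}{(np_n)^\alpha}=\gamma(p)\int f^\alpha\,\dd x
\quad\text{and}\quad
\lim_{n\to\infty}\frac{R_{p_n}(X_1,\dots,X_n)}{(np_n)^\alpha}=\beta\int f^\alpha\,\dd x .
$$
\end{Theorem}

\begin{Remark}
\begin{itemize}
\item Suppose that $\mu$ is not singular and that $np_n\to\infty$. By Theorems~\ref{thm_gap} and~\ref{thm_general}, the ratio of the
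two costs tends to $\gamma(p)/\beta$, and this equals one only if $p_n\to1$.
\item For fixed $p$, limit theorems of this kind go back to Jaillet \cite{Jai85,Jai93}. Theorem~\ref{thm_general} needs estimates
that are uniform in $p$.
\item By Theorems~\ref{thm_gap} and~\ref{thm_sparse}, no ranking rule is an asymptotically optimal heuristic for the ordinary
travelling salesman problem, even if it is randomized and adapted to the intensity.
\end{itemize}
\end{Remark}

We close with a comparison of the planar constants. The known bounds \eqref{eq_jaillet} place $\gamma(0)$ between $\beta$ and $0.93$,
and Theorem~\ref{thm_sparse} places it between $0.848$ and $0.93$. The fit $\gamma(p)\approx0.872-0.105\,p$ reported in \cite{BFB03}
suggests that our lower bound is within three per cent of the truth. If one accepts the numerical value $\beta\approx0.712$, then
fixing the tour in advance costs at least $19$ per cent for small $p$. This percentage is not rigorous, because the proven upper bounds
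on $\beta$ known to us exceed $8/(3\pi)$. Theorem~\ref{thm_gap} uses no information on the value of $\beta$.

\subsection{Preliminaries}

If $\tau$ is the cyclic order $x_1,\dots,x_n$, then, with indices taken modulo $n$,
\begin{equation}\label{eq_formula}
c_p(\tau)=\sum_{i=1}^n\sum_{k=1}^{n-1}p^2(1-p)^{k-1}\,|x_{i+k}-x_i| .
\end{equation}
Indeed, $p^2(1-p)^{k-1}$ is the probability that the courier moves from $x_i$ directly to $x_{i+k}$. The following properties are
standard for $p=1$, see e.g.\ \cite{Yuk98}.

\begin{Lemma}\label{le_basic}
Let $X$ and $Y$ be finite families in a cube $Q$ of side $a$, and let $0<p\le q\le1$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textbf{(\roman{enumi})}}
\item \textbf{Monotonicity:} The length $\ell(\tau,A)$ is nondecreasing in $A$, and
$$
c_p(\tau)\le c_q(\tau)\le(q/p)^2\,c_p(\tau).
$$
\item \textbf{Growth:} One has $L_p(X)\le Ca\,(p|X|)^\alpha$.
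\item \textbf{Adding customers:} One has
$$
L_p(X)\le L_p(X\cup Y)\le L_p(X)+L_p(Y)+Ca,
$$
and the same holds for $R_p$.
\item \textbf{Subadditivity:} If $Q$ is partitioned into $m^d$ congruent cubes $Q_j$, then
$$
L_p(X)\le\sum_jL_p(X\cap Q_j)+Ca\,m^{d-1}.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from the triangle inequality and \eqref{eq_formula}.

For (ii), take a Peano curve $\psi$ from $[0,1]$ onto the closure of $Q$ with $|\psi(s)-\psi(s')|\le Ca|s-s'|^{1/d}$. Choose a
preimage of each customer and order the customers by these preimages. H\"older's inequality gives $\ell(\tau,A)\le Ca|A|^\alpha$ for
every $A$, and Jensen's inequality gives the claim.

For the upper bound in (iii), cut optimal tours of $X$ and $Y$ open and concatenate them. For every active set, at most two edges join
$X$ and $Y$. The lower bound follows from (i). For $R_p$, apply the case $p=1$ to the active sets.

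For (iv), enumerate the cubes so that consecutive ones share a face, and concatenate their optimal tours. The resulting polygon only
becomes longer if it also stops at the centre of each cube before and after serving that cube. These stops add at most $Ca/m$ per cube,
and the return to the first centre adds at most $Ca$.
\end{proof}

It is convenient to work with Poisson processes. For a finite measure $\nu$ on $B$ we put
$$
\Phi_p(\nu):=\E[L_p(\Pi)],\qquad \vphi_p(t):=\Phi_p(t\lambda),
$$
where $\Pi$ is a Poisson process with intensity $\nu/p$. The active customers then form a Poisson process with intensity $\nu$, so that
$\E[R_p(\Pi)]=\Phi_1(\nu)$. We record three consequences of the definitions and of Lemma~\ref{le_basic}.

First, let $p\le q$. The active set can be generated by keeping each customer with probability $p/q$ and then activating each of the
remaining ones with probability $q$. The first step leaves a Poisson process with intensity $\nu/q$, and any tour of $\Pi$ induces a
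tour of it. Hence
\begin{equation}\label{eq_thin}
\Phi_p(\nu)\ge\Phi_q(\nu)\qquad\text{for }p\le q.
\end{equation}
Second, write $\|\cdot\|$ for the total variation norm. Comparing $\nu$ and $\nu'$ with $\nu\wedge\nu'$, and using parts (ii) and (iii)
with Jensen's inequality, we get
\begin{equation}\label{eq_tv}
|\Phi_p(\nu)-\Phi_p(\nu')|\le C\bigl(1+\|\nu-\nu'\|^\alpha\bigr).
\end{equation}
Third, let $X_1,X_2,\dots$ be independent with law $\mu$ on $B$. An independent Poisson variable $N$ with mean $n$ satisfies
$p\,\E|N-n|\le p\sqrt n\le\sqrt{np}$. Comparing $(X_1,\dots,X_n)$ with $(X_1,\dots,X_N)$ in the same way gives
\begin{equation}\label{eq_depois}
\begin{split}
\bigl|\E[L_p(X_1,\dots,X_n)]-\Phi_p(np\,\mu)\bigr|&\le C\bigl(1+(np)^{\alpha/2}\bigr),\\
\bigl|\E[R_p(X_1,\dots,X_n)]-\Phi_1(np\,\mu)\bigr|&\le C\bigl(1+(np)^{\alpha/2}\bigr).
\end{split}
\end{equation}

\section{Asymptotics for the uniform distribution}\label{sec_uni}

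In this section we prove the following proposition. By \eqref{eq_depois}, it shows in particular that the limits defining $\gamma$ exist.

\begin{Proposition}\label{prop_uni}
There is a continuous nonincreasing function $\gamma$ on $[0,1]$ such that
$$
|t^{-\alpha}\vphi_p(t)-\gamma(p)|\le C\,t^{-\kappa}\qquad\text{for all }t\ge1\text{ and }p\in(0,1].
$$
Moreover, $p\mapsto p^\alpha\gamma(p)$ is nondecreasing.
\end{Proposition}

We need a converse to subadditivity. An ordinary tour can be cut at the boundaries of the subcubes, and the pieces in each subcube can
be patched together \cite{BHH59,Kar77}. For an a priori tour the ends of the pieces depend on the active set, whereas the patching has to
be fixed in advance. We therefore first make a small random set of customers compulsory. Random samples serve in a similar way as the
backbone of the tours in \cite{ST08}.

\begin{Lemma}\label{le_patch}
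Partition $B$ into $m^d$ congruent cubes $B_j$. There is a constant $C_m$, depending only on $m$ and $d$, such that
$$
\sum_j\Phi_p(\nu|_{B_j})\le\Phi_p(\nu)+C_m\,t^{\alpha-\kappa}
$$
for all $p\in(0,1]$, all $t\ge1$ and all measures $\nu\le t\lambda$.
\end{Lemma}

\begin{proof}
Put $\eps=t^{-1/(4d)}$ and $\delta=t^{-1/(2d)}$. Let $\Pi$ be a Poisson process with intensity $\nu/p$, let $\tau$ be an optimal tour of
$\Pi$, and let $A$ be the active set. Independently of $A$, declare each customer to be an \emph{anchor} with probability $\eps p$, and let
$S$ be the set of anchors. A customer belongs to $A\cup S$ with a probability between $p$ and $(1+\eps)p$. By Lemma~\ref{le_basic},
\begin{equation}\label{eq_anchor}
\E[\ell(\tau,A\cup S)]\le(1+\eps)^2\Phi_p(\nu)\le\Phi_p(\nu)+C\eps t^\alpha
\quad\text{and}\quad\E[\ell(\tau,S)]\le Ct^\alpha .
\end{equation}

For a customer $x$, let $x^-$ and $x^+$ be the last member of $S\setminus\{x\}$ before $x$ and the first one after $x$ in the order $\tau$.
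Call $x$ \emph{bad} if $S\setminus\{x\}$ is empty, or if $x^-$, $x$ and $x^+$ do not lie in a common cube $B_j$. Let $Z$ be the set of bad
customers. If $|S|\ge2$, then a bad anchor either lies within distance $\delta$ of the boundary of its cube, or it is an endpoint of an
edge of length at least $\delta$ of the polygon through $S$. The points within distance $\delta$ of the boundary of their cube have volume
at most $2dm\delta$. Therefore
$$
\E|Z\cap S|\le1+2dm\delta t+\frac2\delta\,\E[\ell(\tau,S)]\le C_m\,t^{1-1/(2d)} .
$$
Given $\Pi$, the events $\{x\in Z\}$ and $\{x\in S\}$ are independent. Hence
\begin{equation}\label{eq_bad}
\E|Z\cap S|\le p\,\E|Z|=\eps^{-1}\,\E|Z\cap S|\le C_m\,t^{1-1/(4d)} .
\end{equation}

Now fix $\Pi$ and $S$, and let $\Pi'$ be obtained from $\Pi$ by deleting the bad customers that are not anchors. We claim that
\begin{equation}\label{eq_blocks}
\sum_jL_p(\Pi'\cap B_j)\le\E[\ell(\tau,A\cup S)\mid\Pi,S]+C_m\,|Z\cap S|^\alpha .
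\end{equation}
If $S$ is empty or contained in one cube, the same is true of $\Pi'$, and the claim follows from monotonicity.

Otherwise, the cyclic sequence of anchors splits into maximal runs of anchors lying in a common cube. Each run begins with a bad anchor,
so there are at most $|Z\cap S|$ runs. Each member of $\Pi'\setminus S$ is placed by $\tau$ between two consecutive anchors of a run, and it
lies in the cube of that run. Thus $\Pi'$ splits into \emph{blocks}, one for each run. A block is a sequence of customers in one cube that
begins and ends with an anchor. Consider in each block the path through its members in $A\cup S$. By the triangle inequality, these paths
have total length at most $\ell(\tau,A\cup S)$.

Suppose that $B_j$ contains $k\ge1$ blocks. Regard their $2k$ ends as distinct vertices, and join them by a cycle of length at most
$Ck^\alpha$, which exists by Lemma~\ref{le_basic}~(ii). Double every second edge of this cycle, and add each block as an edge between its two
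ends. The resulting multigraph is connected and all its degrees equal four. An Euler circuit determines a cyclic order and a direction for
the blocks, and hence a tour of $\Pi'\cap B_j$. This tour does not depend on $A$, and the links between its blocks have total length at most
$2Ck^\alpha$. Skipping the inactive anchors does not increase the length, so \eqref{eq_blocks} follows.

By Lemma~\ref{le_basic}~(ii) and (iii), restoring the deleted customers adds at most $C_m(1+(p|Z|)^\alpha)$ to the left-hand side of
\eqref{eq_blocks}. We take expectations and use \eqref{eq_anchor}, \eqref{eq_bad} and Jensen's inequality. This gives
$$
\sum_j\Phi_p(\nu|_{B_j})\le\Phi_p(\nu)+C_m\,t^\alpha\bigl(t^{-1/(4d)}+t^{-\alpha/(4d)}\bigr),
$$
which suffices because $\alpha\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_uni}]
Fix $p\in(0,1]$ and put $g(t)=t^{-\alpha}\vphi_p(t)$. Then $g\le C$ by Lemma~\ref{le_basic}~(ii). For a cube $Q\subset B$ of side $a$, scaling
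gives
\begin{equation}\label{eq_scale}
\Phi_p(t\lambda|_Q)=a\,\vphi_p(a^dt).
\end{equation}
Hence Lemma~\ref{le_basic}~(iv) yields $g(m^dt)\le g(t)+Ct^{-\alpha}$ for all $m\in\N$. Since $\vphi_p$ is nondecreasing and
$(m+1)/m\to1$, it follows that
$$
\limsup_{s\to\infty}g(s)\le g(t)+Ct^{-\alpha}\qquad\text{for all }t\ge1 .
$$
So $g$ has a limit $\gamma(p)$, and $\gamma(p)\le g(t)+Ct^{-\alpha}$. Conversely, Lemma~\ref{le_patch} with $m=2$ gives
$g(t)\le g(2^dt)+Ct^{-\kappa}$. Iterating this inequality, we get $g(t)\le\gamma(p)+Ct^{-\kappa}$.

The function $\gamma$ is nonincreasing by \eqref{eq_thin}. For $p\le q$, Lemma~\ref{le_basic}~(i) gives $\vphi_p(pt)\le\vphi_q(qt)$, and hence
$p^\alpha\gamma(p)\le q^\alpha\gamma(q)$. These two monotonicity properties imply continuity on $(0,1]$. As $\gamma$ is bounded and monotone, it
extends continuously to $0$.
\end{proof}

\section{Proof of the gap estimate}\label{sec_gap}

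We start with a set of seven points that has no good a priori order. Let $H\subset\R^2\times\{0\}\subset\R^d$ consist of the origin $o$ and the
vertices of a regular hexagon of side one centred at $o$.

\begin{Lemma}\label{le_hex}
Let $h_1,\dots,h_7$ be any enumeration of $H$. Either the path $h_1,\dots,h_7$, or a path obtained from it by skipping one inner vertex, can be
shortened by at least $\sqrt3-1$ by reordering its inner vertices.
\end{Lemma}

\begin{proof}
Distinct points of $H$ have distance $1$, $\sqrt3$ or $2$. Let $y_1,\dots,y_k$ be consecutive vertices of the hexagon. Then $y_1$ is joined to
every other point of $\{o,y_1,\dots,y_k\}$ by a path through this whole set with steps of length one, namely by
\begin{equation}\label{eq_paths}
y_1,\dots,y_k,o\qquad\text{or}\qquad y_1,\dots,y_{j-1},o,y_k,y_{k-1},\dots,y_j\quad(2\le j\le k).
\end{equation}
Reversing the enumeration if necessary, we may assume that $o\notin\{h_1,h_2,h_3\}$.

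If some step of the path $h_1,\dots,h_7$ is longer than one, the path has length at least $5+\sqrt3$. By \eqref{eq_paths} with $k=6$ and $y_1=h_1$,
there is a path of length $6$ with the same ends.

Otherwise $h_1,h_2,h_3$ are consecutive vertices of the hexagon, and skipping $h_2$ leaves a path of length $4+\sqrt3$. The five remaining vertices
of the hexagon form an arc that starts at $h_1$. By \eqref{eq_paths} with $k=5$, there is a path of length $5$ with the same ends.
\end{proof}

To apply the lemma, we need the tour to serve seven such points consecutively. For this purpose we use three copies of $H$. Let
$u_1,u_2,u_3$ be the vertices of an equilateral triangle of side one centred at the origin, and put
$$
r_1=10^{-2},\qquad r_2=10^{-4},\qquad r_3=10^{-7}.
$$
We partition $\R^d$ into the \emph{cells} $3k+[0,3)^d$, $k\in\mathbb Z^d$. Given a finite set $X$, we call the cell with centre $z$ \emph{marked}
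if it contains exactly $21$ points of $X$, one within distance $r_3$ of each of the points
$$
z+r_1u_i+r_2h\qquad(i\in\{1,2,3\},\ h\in H).
$$
The seven points with a common index $i$ form a \emph{cluster}. All $21$ points lie within distance $r_1$ of $z$. Each cluster has diameter at most
$3r_2$, and the distance between points in different clusters of the cell lies in $[r_1-3r_2,r_1+3r_2]$.

Consider the polygon that visits $A\subset X$ in the order $\tau$, and a marked cell that does not contain all of $A$. A \emph{pass} is a maximal
sequence of consecutive vertices lying in the cell. A \emph{visit} is a maximal sequence of consecutive vertices lying in one of its clusters. So
each pass consists of one or more visits.

\begin{Definition}
A marked cell is \emph{wasteful} for $(\tau,A)$ if it does not contain all of $A$ and one of the following holds.
\begin{itemize}
\item[(a)] The cell has at least three passes.
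\item[(b)] Some cluster has at least two visits, and one of them is neither the first nor the last visit of its pass.
\item[(c)] Some visit can be shortened by at least $r_2/2$ by reordering its inner vertices.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{le_gain}
If $k$ cells are wasteful for $(\tau,A)$, then $\ell(\tau,A)\ge L_1(A)+k\,r_2/2$.
\end{Lemma}

\begin{proof}
We first separate the wasteful cells from each other. An edge that joins a vertex in a wasteful cell with centre $z$ to a vertex outside this cell
crosses the unit sphere around $z$. We insert the crossing point as a new vertex and call it a \emph{gate}. This does not change the length. Each pass
now extends to a path from gate to gate. The unit balls around the centres are disjoint, so no two extended passes share an edge.

We treat the wasteful cells one after another. In each step we replace only edges of the extended passes of the current cell, and we obtain a closed
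polygon with the same vertices. The extended passes of the other cells are preserved, up to the direction in which they are traversed. Conditions
(a), (b) and (c) do not depend on these directions. So it suffices to save $r_2/2$ in each step and to remove the gates at the end. In case (c) this is
possible by definition.

In case (a), let $v_1,v_2,v_3$ be the gates through which three passes are entered in the current polygon, and let $w_1,w_2,w_3$ be the vertices that
follow them. Since
$$
\sum_{i<j}|v_i-v_j|^2=9-\Bigl|\sum_i(v_i-z)\Bigr|^2\le9,
$$
there are $i\ne j$ with $|v_i-v_j|\le\sqrt3$. Replace the edges $v_iw_i$ and $v_jw_j$ by $v_iv_j$ and $w_iw_j$, and reverse the part of the polygon
from $w_i$ to $v_j$. This saves at least $2(1-r_1)-\sqrt3-2r_1>r_2/2$.

In case (b), take the visit that is neither first nor last in its pass. The vertices just before and after it lie in other clusters of the same cell.
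Removing the visit therefore saves at least $2(r_1-3r_2)-(r_1+3r_2)=r_1-9r_2$. Inserting its at most seven points after a vertex of another visit of
the same cluster costs at most $8\cdot3r_2$. In total we save at least $r_1-33r_2>r_2/2$.
\end{proof}

\begin{Lemma}\label{le_dicho}
Let $\tau$ be a tour of $X$, let $G$ be the set of the $21$ points in a marked cell, and let $A'\subset X\setminus G$ be nonempty. Then there is a set
$G'\subset G$ with $|G'|\ge20$ such that the cell is wasteful for $(\tau,A'\cup G')$.
\end{Lemma}

\begin{proof}
Consider the polygon through $A'\cup G$. If (a) or (b) holds, take $G'=G$. Otherwise there are at most two passes, so at most four visits are first or
last in their pass. If every cluster had at least two visits, there would be at least six visits, and (b) would hold. Hence some cluster is served in a
single visit.

Apply Lemma~\ref{le_hex} to the order of this visit. Let $G'$ be $G$ without the skipped point if a point is skipped, and $G'=G$ otherwise. Moving each
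vertex by at most $r_3$ changes the length of a path with at most six edges by at most $12r_3$. So the visit can be shortened by at least
$(\sqrt3-1)r_2-24r_3>r_2/2$, and (c) holds for $(\tau,A'\cup G')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
Let first $p\in[\frac12,1]$. Let $X$ be a finite set with $K\ge2$ marked cells, and let $\tau$ be any tour of $X$. Fix a marked cell. With probability at
least $p$ some customer outside the cell is active. Given the active customers outside, the active set inside equals the set $G'$ of Lemma~\ref{le_dicho}
with probability at least $p^{20}(1-p)$. By Lemma~\ref{le_gain},
$$
c_p(\tau)\ge R_p(X)+\frac{r_2}2\,p^{21}(1-p)\,K .
$$
Consequently $L_p(X)-R_p(X)\ge\frac{r_2}2p^{21}(1-p)(K-1)$, and in this form the inequality also holds for $K\le1$.

Now let $X$ be a Poisson process of unit intensity on $[0,s)^d$, where $s\in3\N$. Each of the $(s/3)^d$ cells in this cube is marked with probability
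$\theta=e^{-3^d}v^{21}$, where $v$ is the volume of a ball of radius $r_3$. By scaling, $\E[L_p(X)]=s\,\vphi_p(ps^d)$ and $\E[R_p(X)]=s\,\vphi_1(ps^d)$. We
divide by $s^d$, let $s\to\infty$, and obtain from Proposition~\ref{prop_uni} that
\begin{equation}\label{eq_gap}
p^\alpha\bigl(\gamma(p)-\beta\bigr)\ge\frac{r_2\,\theta}{2\cdot3^d}\;p^{21}(1-p).
\end{equation}
This proves the lower bound for $p\ge\frac12$. For $p<\frac12$ it follows from $\gamma(p)\ge\gamma(\frac12)$.

For the upper bound, recall that $p^\alpha\gamma(p)\le\beta$. Hence $\gamma(p)-\beta\le\beta(p^{-1}-1)\le2\beta(1-p)$ for $p\ge\frac12$. For $p<\frac12$ it suffices
that $\gamma$ is bounded.
\end{proof}

\section{Proof of the sparse limit}\label{sec_sparse}

\subsection{From tours to ranking rules}

For $X=(x_1,\dots,x_n)\in B^n$, let $W(X)$ be the $L^1$-Wasserstein distance between $\lambda$ and the empirical measure of $X$. That is, $W(X)$ is the minimum of
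$$
\sum_{i=1}^n\int|y-x_i|\,\nu_i(\dd y)
$$
over all decompositions $\lambda=\nu_1+\dots+\nu_n$ into measures of mass $1/n$. For independent $\lambda$-distributed points it is known that
\begin{equation}\label{eq_match}
w_n:=\E[W(X_1,\dots,X_n)]\le
\begin{cases}
C\sqrt{\log(en)/n}&\text{if }d=2,\\
C\,n^{-1/d}&\text{if }d\ge3.
\end{cases}
\end{equation}
The first bound is due to Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}, see also \cite{BL21}. For the second, see \cite[Proposition~1]{DSS13}.

\begin{Lemma}\label{le_transport}
For every $X\in B^n$ and $p\in(0,1]$,
$$
\vphi_0(np)\le L_p(X)+2np\,W(X).
$$
\end{Lemma}

\begin{proof}
Number the customers along an optimal tour $\tau$, and let $(\nu_i)$ be an optimal decomposition. Let $\eta_i$ be the uniform distribution on
$I_i=[\frac{i-1}n,\frac in)$. Then $\xi=\sum_i\nu_i\otimes\eta_i$ is a ranking rule.

Take a Poisson process with intensity $np\,\xi$, and move every point with rank in $I_i$ to the position $x_i$. The length of the polygon changes by at most twice
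the total displacement, and the total displacement has mean $np\,W(X)$. After the move, the polygon has length $\ell(\tau,A)$, where $A$ consists of those $x_i$ for
which $I_i$ contains a rank. These events are independent and have probability $1-e^{-p}\le p$. By Lemma~\ref{le_basic}~(i), $\E[\ell(\tau,A)]\le c_p(\tau)=L_p(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sparse}~(i)]
Let $\xi$ be a ranking rule. Give each point of a Poisson process with intensity $t\lambda/p$ an independent rank, distributed according to the conditional law under
$\xi$ given its position. This defines a tour without reference to the active set. The active customers with their ranks form a Poisson process with intensity $t\xi$.
Hence $\vphi_p(t)\le\vphi_0(t)$.

Now let $t\ge1$, let $n\ge t$ be an integer and put $p=t/n$. We combine the last inequality with Lemma~\ref{le_transport}, \eqref{eq_depois} and
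Proposition~\ref{prop_uni}. Since $\kappa\le\alpha/2$, we obtain
\begin{equation}\label{eq_sandwich}
\gamma(p)-Ct^{-\kappa}\le t^{-\alpha}\vphi_0(t)\le\gamma(p)+Ct^{-\kappa}+2t^{1/d}w_n .
\end{equation}
Letting $n\to\infty$ for fixed $t$ gives $|t^{-\alpha}\vphi_0(t)-\gamma(0)|\le Ct^{-\kappa}$, which proves the first statement. Inserting this into
\eqref{eq_sandwich}, we find that
$$
\gamma(0)-\gamma(p)\le C(np)^{-\kappa}+2(np)^{1/d}w_n
$$
for all $p\in(0,1]$ and all integers $n\ge1/p$. For $n=\lceil p^{-1-1/\kappa}\rceil$ the first term is at most $Cp$, and \eqref{eq_match} gives the asserted bound for
the second.
\end{proof}

\subsection{A lower bound for ranking rules}

The customers whose ranks lie in a given interval are spread over a set of at least the corresponding volume. So they cannot be closer to each other, on average, than
the points of a ball. The precise statement is classical, and we include the short proof.

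\begin{Lemma}\label{le_ball}
Let $\rho:\R^d\to[0,1]$ be measurable with $\int\rho\,\dd x=v\in(0,\infty)$. Then
$$
\iint|x-y|\,\rho(x)\rho(y)\,\dd x\,\dd y\ge\sigma_d\,v^{2+1/d}.
$$
\end{Lemma}

\begin{proof}
Put $J_r(f,g)=\iint\ind_{\{|x-y|<r\}}f(x)g(y)\,\dd x\,\dd y$. The left-hand side equals $\int_0^\infty(v^2-J_r(\rho,\rho))\,\dd r$, and equality holds in the lemma if
$\rho=\ind_U$, where $U$ is the centred ball of volume $v$. So it suffices to show that $J_r(\rho,\rho)\le J_r(\ind_U,\ind_U)$.

Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$. Riesz's inequality \cite[Theorem~3.7]{LL01} gives $J_r(\rho,\rho)\le J_r(\rho^*,\rho^*)$. The convolution of two
symmetric nonincreasing functions is again symmetric and nonincreasing. Since $0\le\rho^*\le1$ and $\int\rho^*\,\dd x=v$, the integral of such a function against $\rho^*$ is at
most its integral over $U$. Applying this twice yields $J_r(\rho^*,\rho^*)\le J_r(\ind_U,\rho^*)\le J_r(\ind_U,\ind_U)$.
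\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sparse}~(ii)]
Fix a ranking rule and $t>0$. Multiply all positions by $t^{1/d}$ and all ranks by $t$, and read the ranks modulo $t$. The ranks then form a Poisson process of rate one on
$\R/t\mathbb Z$. Let $K_s$ be the conditional law of the position given the rank $s$. Then $\int_0^tK_s\,\dd s$ is Lebesgue measure on $t^{1/d}B$. Put
$$
D(s,s')=\iint|x-y|\,K_s(\dd x)\,K_{s'}(\dd y),\qquad F(u)=\int_0^tD(s,s+u)\,\dd s .
$$
A point of rank $s$ is followed directly by a point of rank $s+u$ if there is no rank in between, which has probability $e^{-u}$. By Mecke's formula, the expected length of the
rescaled polygon is
$$
\Lambda=\int_0^te^{-u}F(u)\,\dd u .
$$

For $0<v\le t$, the measure $\int_s^{s+v}K_{s'}\,\dd s'$ has mass $v$ and a density bounded by one. By Lemma~\ref{le_ball}, the integral of $D$ over $[s,s+v]^2$ is at least
$\sigma_dv^{2+1/d}$. Integrating over $s\in[0,t)$ gives
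$$
2\int_0^v(v-u)F(u)\,\dd u\ge t\,\sigma_d\,v^{2+1/d}.
$$
We multiply by $e^{-v}$ and integrate over $v\in(0,t)$. Since $\int_u^t(v-u)e^{-v}\,\dd v\le e^{-u}$, we arrive at
$$
2\Lambda\ge t\,\sigma_d\int_0^tv^{2+1/d}e^{-v}\,\dd v .
$$
The original polygon has expected length $t^{-1/d}\Lambda$. Hence
$$
t^{-\alpha}\vphi_0(t)\ge\frac{\sigma_d}2\int_0^tv^{2+1/d}e^{-v}\,\dd v,
$$
and the claim follows from part (i) as $t\to\infty$.

The mean distance in a disc of radius one is $128/(45\pi)$, see e.g.\ \cite{San76}. So $\sigma_2=128/(45\pi^{3/2})$, and with $\Gamma(\frac72)=\frac{15}8\sqrt\pi$ we get
$\frac12\sigma_2\Gamma(\frac72)=8/(3\pi)$.
\end{proof}

\section{Proof of the limit formula for general distributions}\label{sec_general}

Both sides of the formulas in Theorem~\ref{thm_general} are invariant under translations and homogeneous of degree one under dilations. We may therefore assume that $\mu$ is
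supported in $B$. With Lemma~\ref{le_patch} at hand, we can follow the usual scheme for subadditive Euclidean functionals \cite{BHH59,Yuk98}.

\begin{Proposition}\label{prop_general}
Let $\mu=f\lambda+\mu_s$ be a probability measure on $B$ with singular part $\mu_s$. Then
$$
\lim_{t\to\infty}\ \sup_{p\in(0,1]}\Bigl|t^{-\alpha}\Phi_p(t\mu)-\gamma(p)\int f^\alpha\,\dd x\Bigr|=0 .
$$
\end{Proposition}

\begin{proof}
All error terms in this proof are uniform in $p$. Partition $B$ into $m^d$ congruent cubes $B_j$, and let $g=\sum_jg_j\ind_{B_j}$ with $g_j\ge0$. By Lemma~\ref{le_basic}~(iv),
Lemma~\ref{le_patch}, \eqref{eq_scale} and Proposition~\ref{prop_uni},
$$
\Phi_p(tg\lambda)=\sum_j\frac1m\,\vphi_p(tg_jm^{-d})+o(t^\alpha)=\gamma(p)\,t^\alpha\int g^\alpha\,\dd x+o(t^\alpha).
$$
Such functions $g$ approximate $f$ in $L^1(\lambda)$, and $|\int f^\alpha\,\dd x-\int g^\alpha\,\dd x|\le(\int|f-g|\,\dd x)^\alpha$. By \eqref{eq_tv}, the asymptotic formula therefore also
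holds with $f$ in place of $g$.

By Lemma~\ref{le_basic}~(iii), $0\le\Phi_p(t\mu)-\Phi_p(tf\lambda)\le\Phi_p(t\mu_s)+C$. It remains to show that $\Phi_p(t\mu_s)=o(t^\alpha)$. Let $\eps>0$, and choose a compact Lebesgue null
set outside which $\mu_s$ has mass at most $\eps$. For large $m$, the cubes $B_j$ that meet this set have total volume at most $\eps$. We use Lemma~\ref{le_basic}~(ii) and (iv), and apply
H\"older's inequality separately to these cubes and to the others. This gives
$$
\Phi_p(t\mu_s)\le Ct^\alpha\sum_j\lambda(B_j)^{1/d}\mu_s(B_j)^\alpha+Cm^{d-1}\le Ct^\alpha(\eps^{1/d}+\eps^\alpha)+Cm^{d-1}.
$$
Now let $t\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
By Proposition~\ref{prop_general}, \eqref{eq_depois} and the continuity of $\gamma$, both formulas hold for the expectations. To pass to almost sure convergence we use the concentration
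argument of Rhee \cite{Rhe93}.

Let $T_n$ stand for $L_{p_n}$ or $R_{p_n}$, viewed as a function on $B^n$. By Lemma~\ref{le_basic}~(ii) and (iii), we have $0\le T_n\le C(np_n)^\alpha$, and changing at most $k$ coordinates
changes $T_n$ by at most $C(1+(p_nk)^\alpha)$. If a set has probability at least $\frac12$ under a product measure with $n$ factors, then the points at Hamming distance at least $k$ from it have
probability at most $2e^{-k^2/(2n)}$, see \cite{McD89}. Let $M_n$ be a median of $T_n(X_1,\dots,X_n)$. We apply the last bound to $\{T_n\le M_n\}$ and $\{T_n\ge M_n\}$ with $k=n^{2/3}$ and get
$$
\IP\Bigl(|T_n(X_1,\dots,X_n)-M_n|>C\bigl(1+n^{-\alpha/3}(np_n)^\alpha\bigr)\Bigr)\le4\exp\bigl(-n^{1/3}/2\bigr).
$$
Since $np_n\to\infty$, it follows that $\E[T_n(X_1,\dots,X_n)]-M_n=o((np_n)^\alpha)$. By the Borel--Cantelli lemma, also $T_n(X_1,\dots,X_n)-M_n=o((np_n)^\alpha)$ almost surely. This completes the proof.
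\end{proof}

\begin{thebibliography}{CBBMP97}

\bibitem[AKT84]{AKT84}
M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady.
\newblock On optimal matchings.
\newblock {\em Combinatorica}, 4(4):259--264, 1984.

\bibitem[BH93]{BH93}
D.~Bertsimas and L.~H. Howell.
\newblock Further results on the probabilistic traveling salesman problem.
\newblock {\em European J. Oper. Res.}, 65(1):68--95, 1993.

\bibitem[BHH59]{BHH59}
J.~Beardwood, J.~H. Halton, and J.~M. Hammersley.
\newblock The shortest path through many points.
\newblock {\em Proc. Cambridge Philos. Soc.}, 55:299--327, 1959.

\bibitem[BJO90]{BJO90}
D.~J. Bertsimas, P.~Jaillet, and A.~R. Odoni.
\newblock A priori optimization.
\newblock {\em Oper. Res.}, 38(6):1019--1033, 1990.

\bibitem[BNPV23]{BNPV23}
J.~Blauth, M.~Neuwohner, L.~Puhlmann, and J.~Vygen.
\newblock Improved guarantees for the a priori TSP.
\newblock arXiv:2309.10663, 2023.

\bibitem[BL21]{BL21}
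S.~G. Bobkov and M.~Ledoux.
\newblock A simple Fourier analytic proof of the AKT optimal matching theorem.
\newblock {\em Ann. Appl. Probab.}, 31(6):2567--2584, 2021.

\bibitem[BFB03]{BFB03}
N.~E. Bowler, T.~M.~A. Fink, and R.~C. Ball.
\newblock Characterization of the probabilistic traveling salesman problem.
\newblock {\em Phys. Rev. E}, 68:036703, 2003.

\bibitem[CBBMP97]{CBBMP97}
N.~J. Cerf, J.~Boutet de Monvel, O.~Bohigas, O.~C. Martin, and A.~G. Percus.
\newblock The random link approximation for the Euclidean traveling salesman problem.
\newblock {\em J. Phys. I France}, 7(1):117--136, 1997.

\bibitem[DRW98]{DRW98}
V.~G. De\u{\i}neko, R.~Rudolf, and G.~J. Woeginger.
\newblock Sometimes travelling is easy: the master tour problem.
\newblock {\em SIAM J. Discrete Math.}, 11(1):81--93, 1998.

\bibitem[DSS13]{DSS13}
S.~Dereich, M.~Scheutzow, and R.~Schottstedt.
\newblock Constructive quantization: approximation by empirical measures.
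\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(4):1183--1203, 2013.

\bibitem[FP17]{FP17}
A.~Frieze and W.~Pegden.
\newblock Separating subadditive Euclidean functionals.
\newblock {\em Random Structures Algorithms}, 51(3):375--403, 2017.

\bibitem[Jai85]{Jai85}
P.~Jaillet.
\newblock {\em Probabilistic Traveling Salesman Problems}.
\newblock PhD thesis, Massachusetts Institute of Technology, 1985.

\bibitem[Jai88]{Jai88}
P.~Jaillet.
\newblock A priori solution of a traveling salesman problem in which a random subset of the customers are visited.
\newblock {\em Oper. Res.}, 36(6):929--936, 1988.

\bibitem[Jai93]{Jai93}
P.~Jaillet.
\newblock Analysis of probabilistic combinatorial optimization problems in Euclidean spaces.
\newblock {\em Math. Oper. Res.}, 18(1):51--70, 1993.

\bibitem[Kar77]{Kar77}
R.~M. Karp.
\newblock Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane.
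\newblock {\em Math. Oper. Res.}, 2(3):209--224, 1977.

\bibitem[LL01]{LL01}
E.~H. Lieb and M.~Loss.
\newblock {\em Analysis}.
\newblock American Mathematical Society, second edition, 2001.

\bibitem[McD89]{McD89}
C.~McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[PB89]{PB89}
L.~K. Platzman and J.~J. Bartholdi~III.
\newblock Spacefilling curves and the planar travelling salesman problem.
\newblock {\em J. ACM}, 36(4):719--737, 1989.

\bibitem[Rhe93]{Rhe93}
W.~T. Rhee.
\newblock A matching problem and subadditive Euclidean functionals.
\newblock {\em Ann. Appl. Probab.}, 3(3):794--801, 1993.

\bibitem[San76]{San76}
L.~A. Santal\'o.
\newblock {\em Integral Geometry and Geometric Probability}.
\newblock Addison-Wesley, 1976.

\bibitem[ST08]{ST08}
D.~Shmoys and K.~Talwar.
\newblock A constant approximation algorithm for the a priori traveling salesman problem.
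\newblock In {\em Integer Programming and Combinatorial Optimization}, pages 331--343. Springer, 2008.

\bibitem[Ste15]{Ste15}
S.~Steinerberger.
\newblock New bounds for the traveling salesman constant.
\newblock {\em Adv. in Appl. Probab.}, 47(1):27--36, 2015.

\bibitem[Yuk98]{Yuk98}
J.~E. Yukich.
\newblock {\em Probability Theory of Classical Euclidean Optimization Problems}.
\newblock Lecture Notes in Mathematics 1675. Springer, 1998.

\end{thebibliography}

\end{document}
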